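\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A direct comparison of the orthogonal and unitary Taylor towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

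\begin{abstract}
Precomposition with realification turns an orthogonal functor into a unitary functor. Taggart showed that this operation preserves the Taylor tower of a reduced, weakly polynomial functor. We give an elementary proof which applies to every functor. It starts from the definition of the polynomial approximations, and uses neither spectra nor the classification of homogeneous functors. The geometric step is a connectivity estimate for a space of matrices, which follows from an explicit formula and transversality. The same argument compares the towers under complexification.
\end{abstract}

\maketitle

%-----------------------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------------------

The orthogonal calculus of Weiss \cite{We95} assigns to a functor $F$ from real inner product spaces to based spaces a tower of polynomial approximations $T_n^\bO F$, with layers $D_n^\bO F$. Unitary calculus, worked out by Taggart in \cite{Ta22}, does the same over the complex numbers. An orthogonal functor $F$ determines a unitary functor $r^*F\colon W\mapsto F(W_\R)$. The main theorem of \cite{Ta21}, Theorem 5.5 there, says that $r^*$ carries the Taylor tower of $F$ to that of $r^*F$, provided that $T_0^\bO F$ is trivial ($F$ is \textit{reduced}) and that the maps $F\to T_n^\bO F$ are suitably highly connected ($F$ is \textit{weakly polynomial}).

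In this paper we give an elementary proof which needs neither hypothesis. The following combines Theorem \ref{thm: towers} and Corollary \ref{cor: canonical}.

\begin{thm}\label{thm: main}
For every orthogonal functor $F$, the towers $\{r^*T_n^\bO F\}_{n\geq 0}$ and $\{T_n^\bU r^*F\}_{n\geq 0}$ are naturally levelwise weakly equivalent under $r^*F$. In particular $r^*D_n^\bO F\simeq D_n^\bU r^*F$. Moreover, the canonical maps
\[
r^*T_n^\bO F\longrightarrow T_n^\bU(r^*T_n^\bO F)\longleftarrow T_n^\bU(r^*F)
\]
are levelwise weak equivalences.
\end{thm}

The proof in \cite{Ta21} climbs the tower. It first treats homogeneous functors, using their classification by spectra with a group action in both calculi, followed by a change of group. It passes to polynomial functors by induction, using the delooping theorem \cite[Corollary 8.3]{We95}, and finally uses weak polynomiality to reach $F$ itself. Carr and Taggart \cite{CT24} compare the unitary and quaternion towers, stating their result without a convergence hypothesis; they too go through the classification. Boyde and Taggart \cite{BT26} apply the realification theorem, for weakly polynomial functors, to vector bundles.

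Our proof works in one degree $n$ at a time and never examines the layers. In Section \ref{section: calculi} we observe that the homotopy limit defining $T_n^\bU r^*F$ makes sense at any real vector space. This gives a second operator $\sigma$ on orthogonal functors, alongside Weiss's operator $\tau$, and the problem becomes that of showing that iterating $\sigma$ and iterating $\tau$ have the same result. Each operator is represented by a functor. In Section \ref{section: representing} we show that both representing functors have connectivity at least $(n+1)\dim X$ minus a constant at a vector space $X$. In Section \ref{section: towers} we deduce that the iterates of either operator absorb the other, which proves the theorem.

The equivalence of towers is proved from the definitions, by polar decomposition, transversality and extension of sections over cells. The only theorem of the calculus that we quote is the idempotence of $T_n^\bO$, and it is needed only for the last sentence of Theorem \ref{thm: main}. Several of the techniques are due to Weiss. Lemma \ref{lem: gain} is a form of \cite[Lemma e.3]{We98}, and Lemma \ref{lem: polar} follows \cite[Proposition 4.2]{We95}. Proposition \ref{prop: absorb} is a version, for two operators, of the argument of \cite{We98} that $T_nF$ is polynomial; Anel, Biedermann, Finster and Joyal \cite{ABFJ26} have abstracted that argument in their theory of tidy maps. What we add is the estimate for $\sigma$ and the symmetric use of the two operators.

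Finally, in Section \ref{section: complexification} we apply the same argument to $c^*E\colon V\mapsto E(\C\otimes_\R V)$. The following is Theorem \ref{thm: c}. It removes the hypotheses from \cite[Proposition 5.4(2)]{Ta21}, and is not needed for Theorem \ref{thm: main}.

\begin{thm}
For every unitary functor $E$ and every $n\geq 0$, there are natural levelwise weak equivalences $c^*T_n^\bU E\simeq T_{2n}^\bO c^*E\simeq T_{2n+1}^\bO c^*E$.
\end{thm}

We do not revisit the diagram of Quillen functors in \cite[\S\S6--9]{Ta21}, on which the comparison of towers does not depend.

\subsection*{Notation and Conventions}
Spaces are compactly generated and weak Hausdorff. A space is $k$-connected if every map into it from $\partial D^{q+1}$ extends over $D^{q+1}$ for $-1\leq q\leq k$. Thus $(-1)$-connected means non-empty, and there is no condition for $k\leq -2$. Sequential homotopy colimits are mapping telescopes, so their homotopy groups are the colimits of those of the terms.

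We always write $\dim$ for real dimension. For a real-linear map $a$ of inner product spaces, $a^\dagger$ is its adjoint, $|a|=(a^\dagger a)^{1/2}$, and $\|a\|$ is its operator norm.

%-----------------------------------------------------------------------
\section{The calculi}\label{section: calculi}
%-----------------------------------------------------------------------

\subsection{Polynomial approximations}
Let $\F$ be $\R$ or $\C$, and let $\J^\bO$, respectively $\J^\bU$, be the topological category of finite-dimensional $\F$-inner product spaces and linear isometries. An \textit{orthogonal}, respectively \textit{unitary}, functor is a continuous functor from this category to spaces. We allow unbased spaces, because some auxiliary functors will take the value $\emptyset$. When the input is based, so are all the constructions below.

For such a functor $F$, put
\[
\tau_nF(V)=\holim_{0\neq U\subseteq\F^{n+1}}F(U\oplus V),\qquad
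T_nF=\hocolim\big(F\xrightarrow{\rho}\tau_nF\xrightarrow{\rho}\tau_n^2F\xrightarrow{\rho}\cdots\big),
\]
where $\rho$ is induced by the inclusions $V\to U\oplus V$. A superscript $\bO$ or $\bU$ records the field. Write $\eta\colon F\to T_nF$ for the inclusion. Restriction to subspaces of $\F^n$ gives $T_nF\to T_{n-1}F$, whose homotopy fibre, for based $F$, is $D_nF$. One calls $F$ \textit{$n$-polynomial} if $\rho\colon F\to\tau_nF$ is a levelwise weak equivalence, and \textit{$n$-homogeneous} if in addition $T_{n-1}F\simeq *$.

The homotopy limit uses the topology on the poset of subspaces, as follows \cite[\S5]{We95}. For a non-empty set $I\subseteq\{1,\dots,n+1\}$, let $\Delta^I$ be the simplex with vertex set $I$, and let $\Fl_I$ be the closed manifold of flags $U_0\subset\dots\subset U_p=U$ in $\F^{n+1}$ whose $\F$-dimensions are the elements of $I$. Over $\Delta^I\times\Fl_I$ there is a bundle with fibre $F(U\oplus V)$. A point of $\tau_nF(V)$ is a family of sections $s_I$ of these bundles, such that for $I'\subset I$ the restriction of $s_I$ to $\Delta^{I'}\times\Fl_I$ is the section induced by $s_{I'}$.

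A flag with $\dim_\F U=k$ is spanned by a sequence of $k$ independent lines, so $\dim\Fl_I\leq k\dim\F P^n=n\dim U$. Also $p\leq k-1$. Hence
\begin{equation}\label{eq: dimension}
\dim(\Delta^I\times\Fl_I)\leq(n+1)\dim U-1.
\end{equation}

\subsection{Realification}
Fix $n\geq 0$ and abbreviate $\tau=\tau_n^\bO$.

\begin{definition}
For an orthogonal functor $F$, define orthogonal functors $\sigma F=\sigma_nF$ and $\widetilde T_nF$ by
\[
\sigma F(V)=\holim_{0\neq U\subseteq\C^{n+1}}F(U_\R\oplus V),\qquad
\widetilde T_nF=\hocolim\big(F\xrightarrow{\rho}\sigma F\xrightarrow{\rho}\sigma^2F\xrightarrow{\rho}\cdots\big),
\]
where $U$ runs over complex subspaces.
\end{definition}

Since $(U\oplus W)_\R=U_\R\oplus W_\R$, we have $r^*\sigma_n=\tau_n^\bU r^*$. Therefore, as towers under $r^*F$,
\begin{equation}\label{eq: restriction}
r^*\widetilde T_nF=T_n^\bU r^*F.
\end{equation}

\begin{lem}\label{lem: gain}
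Let $\alpha$ be $\tau$ or $\sigma$. If $G(V)$ is $((n+1)\dim V-b)$-connected for all $V$, then $\alpha G(V)$ is $((n+1)\dim V-b+1)$-connected for all $V$.
\end{lem}
\begin{proof}
Let $-1\leq q\leq(n+1)\dim V-b+1$. We extend a map $\partial D^{q+1}\to\alpha G(V)$ over the disc one $s_I$ at a time, in order of increasing $|I|$. At each step a section of a bundle with fibre $G(U\oplus V)$ is given on $\partial(D^{q+1}\times\Delta^I)\times\Fl_I$, and must be extended to $D^{q+1}\times\Delta^I\times\Fl_I$. By \eqref{eq: dimension}, the cells involved have dimension at most
\[
q+(n+1)\dim U\leq(n+1)\dim(U\oplus V)-b+1.
\]
The fibre is $((n+1)\dim(U\oplus V)-b)$-connected, so the section extends over each cell.
\end{proof}

\subsection{Representing functors}
Define orthogonal functors
\[
K_\tau(X)=\hocolim_{0\neq U\subseteq\R^{n+1}}\J^\bO(U,X),\qquad
K_\sigma(X)=\hocolim_{0\neq U\subseteq\C^{n+1}}\J^\bO(U_\R,X).
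\]
A point of either compact space is represented by a triple $(t,U_\bullet,f)$, with $(t,U_\bullet)\in\Delta^I\times\Fl_I$ and $f\colon U_p\to X$ a real-linear isometry. When $t_j=0$ one may delete $U_j$, restricting $f$ if $j=p$.

Thus $K_\alpha$, for $\alpha=\tau$ or $\sigma$, is glued from bundles of representable functors over the spaces $\Delta^I\times\Fl_I$. The Yoneda lemma, applied in local trivialisations, identifies a natural transformation out of $K_\alpha$ with a compatible family of sections $s_I$ (compare \cite[\S5]{We95}). That is,
\begin{equation}\label{eq: represent}
\alpha F(V)=\nat\big(K_\alpha,F(-\oplus V)\big).
\end{equation}
Here $\rho(x)$ is the composite $K_\alpha\to *\to F(-\oplus V)$, where $*=\J^\bO(0,-)$ is the one-point functor and the second map corresponds to $x\in F(V)$.

By iteration, $\alpha_1\cdots\alpha_kF(V)$ is the space of families of maps
\begin{equation}\label{eq: iterate}
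K_{\alpha_1}(X_1)\times\dots\times K_{\alpha_k}(X_k)\longrightarrow F(X_k\oplus\dots\oplus X_1\oplus V)
\end{equation}
natural in $X_1,\dots,X_k$. Applying $\rho$ in any position inserts a factor which the maps ignore. Permuting the factors therefore shows that \textit{the operators commute up to natural homeomorphisms which respect all the maps $\rho$}.

%-----------------------------------------------------------------------
\section{Comparing the representing functors}\label{section: representing}
%-----------------------------------------------------------------------

We first describe $K_\tau$ and $K_\sigma$ as spaces of matrices.

\begin{lem}\label{lem: polar}
Let $\F=\R$ if $\alpha=\tau$, and $\F=\C$ if $\alpha=\sigma$. There is a homeomorphism
\[
K_\alpha(X)\cong\{a\in\Hom_\R(\F^{n+1},X) \ : \ \|a\|=1 \text{ and } a^\dagger a \text{ is $\F$-linear}\}.
\]
\end{lem}
\begin{proof}
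Send $(t,U_\bullet,f)$ to $a=f\circ\sum_jt_jP_j$, where $P_j$ is the orthogonal projection onto $U_j$. Then $|a|=\sum_jt_jP_j$, so $a$ lies in the right-hand side. Conversely, given such an $a$, let $1=\lambda_0>\dots>\lambda_p$ be the non-zero eigenvalues of $|a|$, and put $\lambda_{p+1}=0$. Exactly one triple with all $t_j>0$ maps to $a$. Namely, $U_j$ is the sum of the eigenspaces for $\lambda_0,\dots,\lambda_j$, $t_j=\lambda_j-\lambda_{j+1}$, and $f$ is determined by the polar decomposition $a=f|a|$. We have a continuous bijection from a compact space to a Hausdorff space.
\end{proof}

So $K_\tau(X)$ is a sphere, while $K_\sigma(X)$ is cut out of a larger sphere by quadratic equations. The next lemma exchanges these equations for an open condition.

\begin{lem}\label{lem: retract}
Let $H$ and $X$ be real inner product spaces, and let $\theta$ be an isometry of $H$ with $\theta^2=\varepsilon=\pm1$. Inside $\Hom_\R(H,X)$, put
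\[
Z=\{a\neq 0 \ : \ a^\dagger a \text{ commutes with } \theta\},\qquad
\Omega=\{a \ : \ a\theta a^\dagger\neq 0\}.
\]
Then $Z\subseteq\Omega$, and this inclusion has a left homotopy inverse. Every $a\notin\Omega$ has rank at most $\frac12\dim H$.
\end{lem}
\begin{proof}
For $a\in\Omega$ write $\omega=a\theta a^\dagger$, and define
\[
R(a)=|\omega|\,a+\omega\,a\,\theta^\dagger.
\]
This is continuous in $a$. It is non-zero, because
\[
\tr\big(R(a)a^\dagger\big)=\tr\big(a^\dagger|\omega|a\big)+\tr(\omega\omega^\dagger)>0.
\]
Since $\theta^\dagger=\varepsilon\theta$, we have $\omega^\dagger=\varepsilon\omega$. Hence $\Theta=\omega|\omega|^{-1}$ is an isometry of $\im\omega=\im|\omega|$ with $\Theta^2=\varepsilon$. The map $R(a)$ takes values in this subspace, and
\[
\Theta R(a)=\omega a+|\omega|a\theta=R(a)\theta.
\]
It follows that $\theta^\dagger R(a)^\dagger R(a)\theta=R(a)^\dagger R(a)$. So $R$ maps $\Omega$ to $Z$.

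Now let $a\in Z$ and $g=a^\dagger a$. Then $\omega^\dagger\omega=a\theta^\dagger g\theta a^\dagger=(aa^\dagger)^2$, so $|\omega|=aa^\dagger\neq 0$. Thus $a\in\Omega$, and $R(a)=ag+a\theta g\theta^\dagger=2ag$. For $0\leq t\leq 1$ put $a_t=a(1-t+2tg)$. The operator $a_t^\dagger a_t=g(1-t+2tg)^2$ is non-zero and commutes with $\theta$, so $a_t$ is a homotopy in $Z$ from the identity to $R|_Z$.

Finally, if $a\theta a^\dagger=0$, then $\theta$ embeds $\im a^\dagger$ in its orthogonal complement $\ker a$, which bounds the rank.
\end{proof}

\begin{prop}\label{prop: connectivity}
Put $b=(n+1)^2+2$. For all $X$, both $K_\tau(X)$ and $K_\sigma(X)$ are $((n+1)\dim X-b)$-connected.
\end{prop}
\begin{proof}
Let $N=n+1$ and $d=\dim X$. We may assume $d>N$, as otherwise there is nothing to prove. By Lemma \ref{lem: polar}, $K_\tau(X)$ is a sphere of dimension $Nd-1$.

For $K_\sigma$, apply Lemma \ref{lem: retract} with $H=\C^N$ and $\theta$ multiplication by $i$. By Lemma \ref{lem: polar}, $Z\cong K_\sigma(X)\times(0,\infty)$. The real-linear maps $H\to X$ of rank $j$ form a submanifold of codimension $(2N-j)(d-j)$. So the complement of the open set $\Omega$ lies in a finite union of submanifolds of codimension at least $N(d-N)$. By transversality, a map from a disc of smaller dimension to $\Hom_\R(H,X)$ can be moved off these by an arbitrarily small perturbation. Hence $\Omega$ is $(N(d-N)-2)$-connected, and so is its homotopy retract $Z$.
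\end{proof}

\begin{rem}
In the coordinates $x_j=a(e_j)-i\,a(ie_j)\in\C\otimes_\R X$, the set $Z\cup\{0\}$ in this proof is the classical null cone, given by the complex bilinear equations $x_j\cdot x_k=0$. Connectivity bounds for varieties defined by few equations are also the subject of theorems of Lefschetz type, see \cite[\S9]{FL81}. Lemma \ref{lem: retract} makes these unnecessary here.
\end{rem}

%-----------------------------------------------------------------------
\section{Comparing the Taylor towers}\label{section: towers}
%-----------------------------------------------------------------------

\subsection{Absorption}
We now show that, once either operator has been iterated, applying the other has no further effect.

\begin{prop}\label{prop: absorb}
Let $\alpha,\beta\in\{\tau,\sigma\}$. For every orthogonal functor $F$, the maps $\rho\colon\alpha^jF\to\beta\alpha^jF$ induce a levelwise weak equivalence
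\[
\hocolim_j\alpha^jF\longrightarrow\hocolim_j\beta\alpha^jF.
\]
\end{prop}
\begin{proof}
Let $K=K_\beta$, let $b$ be as in Proposition \ref{prop: connectivity}, and write $\iota\colon G\to\alpha^bG$ for the $b$-fold composite of $\rho$. For any $G$ and $V$ we construct a map $\varphi$ in the square
\[
\xymatrix@C+1cm{
G(V)\ar[r]^{\iota}\ar[d]_{\rho} & \alpha^bG(V)\ar[d]^{\rho}\\
\beta G(V)\ar[r]_{\beta\iota}\ar@{-->}[ur]^{\varphi} & \beta\alpha^bG(V)
}
\]
such that the upper triangle commutes, and the lower one commutes up to a homotopy which is stationary on the image of $G(V)$.

Let $\Gamma$ be $\alpha^b$ or $\beta\alpha^b$. By \eqref{eq: represent}, a point $s\in\beta G(V)$ is a natural transformation $K\to G(-\oplus V)$, so it induces $\Gamma s\colon\Gamma K(0)\to\Gamma G(V)$. Each $z\in\Gamma K(0)$ therefore gives a map
\[
z_\#\colon\beta G(V)\longrightarrow\Gamma G(V),\qquad s\longmapsto(\Gamma s)(z),
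\]
jointly continuous in $z$ and $s$. If $s=\rho(x)$, then $s$ factors through $*$, and $\Gamma{*}=*$. So $z_\#(\rho(x))$ is the canonical image of $x$ in $\Gamma G(V)$, whatever $z$ may be.

By Proposition \ref{prop: connectivity} and Lemma \ref{lem: gain}, the spaces $\alpha^bK(0)$ and $\beta\alpha^bK(0)$ are non-empty and path-connected. Choose $z\in\alpha^bK(0)$ and put $\varphi=z_\#$. The upper triangle commutes by the previous paragraph. By naturality, $\rho\varphi=(\rho z)_\#$ and $\beta\iota=w_\#$, where $w\in\beta\alpha^bK(0)$ is the image under $\beta\iota$ of $\mathrm{id}_K\in\nat(K,K)=\beta K(0)$. A path from $\rho z$ to $w$ gives the required homotopy.

Take $G=\alpha^jF$, so that the horizontal maps are transition maps of the two sequences. Consider the induced map of colimits of $\pi_0$, or of $\pi_q$ at a base point coming from some $\alpha^jF(V)$. The upper triangles show that it is injective, and the lower triangles show that it is surjective.
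\end{proof}

\subsection{The towers}

\begin{thm}\label{thm: towers}
For every orthogonal functor $F$ there are natural maps of towers under $F$,
\[
T_n^\bO F\longrightarrow M_nF\longleftarrow\widetilde T_nF,
\]
which are levelwise weak equivalences. Consequently the towers $\{r^*T_n^\bO F\}$ and $\{T_n^\bU r^*F\}$ are naturally levelwise weakly equivalent under $r^*F$, and for based $F$ so are their layers.
\end{thm}
\begin{proof}
The functors $\tau^j\sigma^kF$, for $j,k\geq 0$, form a commutative grid, with maps $\rho$ raising $j$ and maps $\tau^j\rho$ raising $k$. Define
\[
M_nF=\hocolim_k\hocolim_j\tau^j\sigma^kF\cong\hocolim_j\hocolim_k\tau^j\sigma^kF.
\]
The row $k=0$ has telescope $T_n^\bO F$, and the column $j=0$ has telescope $\widetilde T_nF$. Their inclusions are the maps in the statement. They are maps of towers, because the restrictions $\tau_n\to\tau_{n-1}$ and $\sigma_n\to\sigma_{n-1}$ commute with $\rho$.

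Commute the operators as in \eqref{eq: iterate}. The map from row $k$ to row $k+1$ becomes $\rho\colon\tau^\bullet G\to\sigma\tau^\bullet G$, with $G=\sigma^kF$. The map from column $j$ to column $j+1$ becomes $\rho\colon\sigma^\bullet G\to\tau\sigma^\bullet G$, with $G=\tau^jF$. By Proposition \ref{prop: absorb}, all of these induce levelwise weak equivalences of telescopes. Hence both inclusions are levelwise weak equivalences.

For the last sentence, apply $r^*$, use \eqref{eq: restriction}, and take levelwise homotopy fibres.
\end{proof}

The comparison in \cite{Ta21} is phrased using a particular zig-zag. To recover it we use the idempotence of the polynomial approximation \cite[Theorem 6.3]{We95}, \cite{We98}: for every $F$, both
\[
\eta_{T_n^\bO F},\ T_n^\bO(\eta_F)\colon T_n^\bO F\longrightarrow T_n^\bO T_n^\bO F
\]
are levelwise weak equivalences.

\begin{cor}\label{cor: canonical}
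For every based orthogonal functor $F$, the maps of towers
\[
r^*T_n^\bO F\xrightarrow{\quad\eta\quad}T_n^\bU(r^*T_n^\bO F)\xleftarrow{\ T_n^\bU(r^*\eta_F)\ }T_n^\bU(r^*F)
\]
are levelwise weak equivalences, and hence so are the induced maps of layers.
\end{cor}
\begin{proof}
The equivalence of Theorem \ref{thm: towers} for the functor $T_n^\bO F$ lies under $r^*T_n^\bO F$, so it identifies the first map with $r^*\eta_{T_n^\bO F}$. By naturality, it identifies the second with $r^*T_n^\bO(\eta_F)$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Polynomial and homogeneous functors}
The results \cite[Lemma 4.1 and Theorem 4.3]{Ta21}, on which the original proof rests, now follow as consequences.

\begin{cor}\label{cor: polynomial}
If an orthogonal functor $F$ is $n$-polynomial, or $n$-homogeneous, then so is $r^*F$.
\end{cor}
\begin{proof}
Being homotopy limits, $\tau$ and $\sigma$ preserve levelwise weak equivalences. So if $F$ is $n$-polynomial, the sequences $\tau^\bullet F$ and $\sigma\tau^\bullet F$ consist of levelwise weak equivalences. By Proposition \ref{prop: absorb}, $F\to\sigma F$ is then a levelwise weak equivalence, and hence so is its restriction $r^*F\to\tau_n^\bU r^*F$. If also $T_{n-1}^\bO F\simeq *$, then $T_{n-1}^\bU r^*F\simeq *$ by Theorem \ref{thm: towers}.
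\end{proof}

%-----------------------------------------------------------------------
\section{Comparing the towers through complexification}\label{section: complexification}
%-----------------------------------------------------------------------

Realification used Lemma \ref{lem: retract} with $\varepsilon=-1$. The other sign handles complexification.

\begin{thm}\label{thm: c}
Let $E$ be a unitary functor, and let $m$ be $2n$ or $2n+1$. Then $c^*T_n^\bU E$ and $T_m^\bO c^*E$ are naturally levelwise weakly equivalent under $c^*E$, compatibly with the maps in the towers. If $E$ is $n$-polynomial, or $n$-homogeneous, then $c^*E$ is $2n$-polynomial, or $2n$-homogeneous, respectively.
\end{thm}
\begin{proof}
On unitary functors, consider the operators $\tau'=\tau_n^\bU$ and
\[
\sigma'E(W)=\holim_{0\neq U\subseteq\R^{m+1}}E\big((\C\otimes_\R U)\oplus W\big),
\]
so that $c^*\sigma'=\tau_m^\bO c^*$. They are represented as in \eqref{eq: represent}, by the homotopy colimits of the functors $\J^\bU(U,-)$ and $\J^\bU(\C\otimes_\R U,-)$ respectively. Beyond this, the proofs of Proposition \ref{prop: absorb} and Theorem \ref{thm: towers} use only Lemma \ref{lem: gain}, and Proposition \ref{prop: connectivity} for some constant $b$. We check these two.

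Lemma \ref{lem: gain} depends only on the bound \eqref{eq: dimension}. For $\tau'$ this is unchanged. For $\sigma'$ we have
\[
\dim(\Delta^I\times\Fl_I)\leq(m+1)\dim U-1\leq(n+1)\dim(\C\otimes_\R U)-1,
\]
which is the bound required.

The proof of Lemma \ref{lem: polar} identifies $K_{\tau'}(X)$ with the unit sphere of $\Hom_\C(\C^{n+1},X)$, which has dimension $(n+1)\dim X-1$. It identifies $K_{\sigma'}(X)$ with the space of $a\in\Hom_\C(\C^{m+1},X)$ such that $\|a\|=1$ and $a^\dagger a$ commutes with complex conjugation $\theta$. For complex-linear $a$, the operator $\omega=a\theta a^\dagger$ is antilinear, so $|\omega|$, $R(a)$ and $a_t$ are complex-linear. Thus Lemma \ref{lem: retract} holds inside $\Hom_\C(\C^{m+1},X)$. A map outside $\Omega$ has complex rank $j\leq(m+1)/2$, whence $j\leq n+1\leq m+1-j$. The maps of such a rank $j$ form a submanifold of real codimension
\[
(m+1-j)(\dim X-2j)\geq(n+1)(\dim X-2n-2).
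\]
So Proposition \ref{prop: connectivity} holds with $b=2(n+1)^2+2$.

The proof of Theorem \ref{thm: towers} now gives $T_n^\bU E\simeq\hocolim_k(\sigma')^kE$, compatibly with restriction in $n$ and $m$. Applying $c^*$ gives the first assertion. The second follows as in Corollary \ref{cor: polynomial}, taking $m=2n$ and using $T_{2n-1}^\bO c^*E\simeq c^*T_{n-1}^\bU E$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABFJ26}
M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal.
Left exact monoidal localizations from tidy maps.
arXiv:2606.04263, 2026.

\bibitem{BT26}
G.~Boyde and N.~Taggart.
Realification of stably trivial vector bundles.
arXiv:2606.26837, 2026.

\bibitem{CT24}
M.~Carr and N.~Taggart.
Symplectic Weiss calculi.
arXiv:2404.11796, 2024.

\bibitem{FL81}
W.~Fulton and R.~Lazarsfeld.
Connectivity and its applications in algebraic geometry.
In \textit{Algebraic Geometry}, Lecture Notes in Math.\ 862, pages 26--92. Springer, 1981.

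\bibitem{Ta21}
N.~Taggart.
Comparing the orthogonal and unitary functor calculi.
\textit{Homology Homotopy Appl.}, 23, 2021. arXiv:2001.04485.

\bibitem{Ta22}
N.~Taggart.
Unitary calculus: model categories and convergence.
\textit{J. Homotopy Relat. Struct.}, 17, 2022. arXiv:1911.08575.

\bibitem{We95}
M.~Weiss.
Orthogonal calculus.
\textit{Trans. Amer. Math. Soc.}, 347:3743--3796, 1995.

\bibitem{We98}
M.~Weiss.
Erratum to ``Orthogonal calculus''.
\textit{Trans. Amer. Math. Soc.}, 350:851--855, 1998.

\end{thebibliography}

\end{document}
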